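\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newtheorem{question}{Question}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Radial departures and rectangles]{Radial departures and rectangles\\inscribed in plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-degenerate plane continuum, other than an arc or a simple triod, contains the four vertices of a rectangle.  This was known for simple closed curves (Vaughan), and for locally connected continua and continua which separate the plane (Morales-Fuentes and Villanueva-Segovia, who asked whether it holds for the pseudo-arc).  We define a notion resembling the radial departures of Ammerlaan, Anu\v{s}i\'{c} and Hoehn for distance functions on irreducible continua, and use it to find arbitrarily thin rectangles in any non-separating plane continuum which is not locally connected.
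\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A rectangle is \emph{inscribed} in a subset $X$ of the plane if its four (distinct) vertices belong to $X$.  Inscribed rectangles have a long history, going back to the question of Toeplitz whether every simple closed curve has an inscribed square; see \cite{matschke}.  Vaughan proved that every simple closed curve has an inscribed rectangle \cite{meyerson}, and Schwartz showed that there are always many \cite{schwartz}.  Rectangles of every aspect ratio occur in smooth curves \cite{greene-lobb} and in rectifiable ones \cite{asano-ike}.  Here we consider the problem of deciding \emph{for which continua the conclusion of Vaughan's theorem holds in every plane embedding}.

The problem can be restated in terms of the space $F_2(X)$ of subsets of $X$ with one or two points.  The diagonals of a rectangle are two different segments with the same midpoint and the same length.  So $X \subset \C$ has no inscribed rectangle precisely when Vaughan's map
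\[ V \colon F_2(X) \to \C \times [0,\infty), \qquad V(\{x,y\}) = \left( \tfrac{x+y}{2}, |x-y| \right) \]
is one-to-one.

Morales-Fuentes and Villanueva-Segovia solved the problem for locally connected continua \cite{mv2021}: the only exceptions are the arc and the simple triod.  Recently they proved that every continuum which separates the plane has an inscribed rectangle \cite{mv2026}.  In that paper they ask whether every non-degenerate homogeneous plane continuum has an inscribed rectangle.  They observe that, by the classification of these continua \cite{hoehn-oversteegen}, this amounts to asking whether the pseudo-arc has one in each of its embeddings.  We answer this affirmatively, and solve the general problem: \emph{the arc and the simple triod are the only non-degenerate continua which can be embedded in the plane with no inscribed rectangle} (Theorem~\ref{thm:main}).

Our approach has parallels in the work of Ammerlaan, Anu\v{s}i\'{c} and Hoehn on the Nadler-Quinn problem \cite{aah2023, aah2024}.  They analyze an interval map through its \emph{radial departures}, which are intervals about $0$ on which the values of the map stay between the values at the two ends.  When these are consistently oriented, the two halves of the graph can be traversed simultaneously and then pushed apart in the plane \cite[Lemma~5.1]{aah2023}.  We use two similar devices, with intervals replaced by irreducible continua and the map replaced by the distance from a point $t$, but we use them to force an intersection.  An irreducible continuum which is not a radial departure from $t$ contains an arch.  Traversing this arch simultaneously with a small continuum near $t$ produces a slightly displaced copy of the arch, and any point common to the arch and its copy gives a rectangle.  That the two must meet is a relative of the classical results on chords of plane continua \cite{hopf}.  No theorem of \cite{aah2023, aah2024} is needed in the proofs.

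Section~\ref{sec:prelim} recalls the two known cases and reduces the problem to non-separating continua which are not locally connected.  Radial departures are defined in Section~\ref{sec:rad deps}.  In Section~\ref{sec:viewpoints} we find suitable points $t$, called \emph{viewpoints}, and in Section~\ref{sec:rectangles} we prove that a small irreducible continuum which is not a radial departure from a viewpoint gives rise to rectangles.  In Section~\ref{sec:folds} we construct such continua and deduce the main results.

\section{Preliminaries}
\label{sec:prelim}

We identify the plane with $\C$.  The Euclidean inner product is written $\langle \cdot,\cdot \rangle$, the open disk with center $x$ and radius $r$ is $D(x,r)$, and $\Arg$ and $\Log$ denote principal values.  A \emph{continuum} is a non-empty compact connected metric space, and a \emph{simple triod} is a continuum homeomorphic to the letter T.  A plane continuum is \emph{non-separating} if its complement is connected.  A continuum $K$ is \emph{irreducible between} $a,b \in K$ if no proper subcontinuum of $K$ contains both $a$ and $b$.

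Any two points of a continuum lie in a subcontinuum which is irreducible between them.  Any bounded sequence of continua in a Euclidean space has a subsequence converging to a continuum; limits of continua are always taken in the Hausdorff metric.  We also use the following standard facts.  For (T1) see \cite[Chapter~V]{nadler}, for (T2)--(T4) see \cite[Chapters~8 and~10]{kuratowski}, and for (T5) see \cite{bing}.

\begin{enumerate}[label=(T\arabic{*})]
\item \label{T cut} If $F_1,F_2$ are closed subsets of a compact metric space $Z$ and no component of $Z$ meets both, then $Z$ is the union of disjoint closed sets $Z_1 \supseteq F_1$ and $Z_2 \supseteq F_2$.  Consequently, each component of a proper closed subset of a continuum meets the boundary of that subset.  Also, if a continuous function $f$ on a continuum takes the values $r_1 < r_2$, then some subcontinuum of $\{r_1 \leq f \leq r_2\}$ meets both $\{f = r_1\}$ and $\{f = r_2\}$.
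\item \label{T jan} (Janiszewski) If two plane continua have disconnected intersection, then their union separates the plane.
\item \label{T disk} If a closed subset $E$ of a closed topological disk separates two points of the disk, then so does some subcontinuum of $E$.
\item \label{T log} If a compact set $Z \subset \C \smallsetminus \{z\}$ does not separate $z$ from $\infty$, then $\log(x-z)$ has a continuous branch on $Z$.
\item \label{T tree} A non-separating plane continuum $X$ with empty interior is \emph{tree-like}: for each $\varepsilon > 0$ there is a continuous map from $X$ to a finite tree whose point preimages have diameter less than $\varepsilon$.
\end{enumerate}

We now state the two known cases of the problem.

\begin{thm}[\cite{mv2021}]
\label{thm:lc}
A non-degenerate locally connected continuum $X \subset \C$ which is not an arc or a simple triod has an inscribed rectangle.
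\end{thm}

Such a continuum contains a simple closed curve, two disjoint simple triods, or a simple $4$-od.  In the last two cases, injectivity of $V$ would lead to an embedding in $\R^3$ of the cone over $K_{3,3}$ or over $K_5$, respectively.

\begin{thm}[\cite{mv2026}]
\label{thm:separating}
A continuum $X \subset \C$ which separates the plane has an inscribed rectangle.
\end{thm}

Since this result is recent, we include a short proof along the lines of Vaughan's argument.

\begin{proof}
We use integral \v{C}ech cohomology, and identify $X$ with the set of singletons in $F_2(X)$.  Suppose $V$ is one-to-one.  Let $Q = (\C \times (-\infty,0]) \cup \{\infty\}$, which is a closed ball in $S^3$, and let $Z = V(F_2(X)) \cup Q$.  By excision and Alexander duality,
\[ H^2(F_2(X),X) \cong H^2(Z,Q) \cong H^2(Z) \cong \tilde{H}_0(S^3 \smallsetminus Z) , \]
which is torsion-free.  Hence the cokernel of the restriction $H^1(F_2(X)) \to H^1(X)$ is torsion-free.

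The image of this restriction is $2H^1(X)$.  Indeed, for $f \colon X \to S^1$, the map $\{x,y\} \mapsto f(x)f(y)$ restricts to $f^2$.  Conversely, a class on $F_2(X)$ pulls back to a symmetric class $(\gamma,\gamma)$ in $H^1(X \times X) = H^1(X) \oplus H^1(X)$, whose restriction to the diagonal is $2\gamma$.  But $H^1(X)$ is free abelian and non-zero, by Alexander duality in the plane, so $H^1(X)/2H^1(X)$ has torsion.  This is a contradiction.
\end{proof}

The general problem is thereby reduced to the following.

\begin{question}
\label{ques:reduced}
If $X \subset \C$ is a non-separating continuum which is not locally connected, must $X$ have an inscribed rectangle?
\end{question}

We will prove somewhat more.  Say that $X$ has \emph{thin rectangles} if there is $c > 0$ such that, for every $\varepsilon > 0$, some rectangle inscribed in $X$ has one side longer than $c$ and another side shorter than $\varepsilon$.

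\section{Radial departures}
\label{sec:rad deps}

\begin{defn}
\label{defn:dep}
Let $K \subset \C$ be a continuum irreducible between $a$ and $b$, and let $t \in \C$.  We call $\langle K,a,b \rangle$ a \emph{radial departure from $t$} if
\[ \min\{|a-t|,|b-t|\} \leq |x-t| \leq \max\{|a-t|,|b-t|\} \quad \textrm{for all } x \in K . \]
\end{defn}

When $K$ is an arc, this is the condition of \cite[Section~4]{aah2023} applied to the function $|x-t|$, except that the inequalities are not strict and there is no base point.  The next Lemma extracts an arch from an irreducible continuum on which a function rises above its end values.

\begin{lem}
\label{lem:arch}
Let $K$ be a continuum irreducible between $a$ and $b$, let $f \colon K \to \R$ be continuous, and suppose
\[ \max\{f(a),f(b)\} \leq u \leq u' < \max f . \]
Then there is a continuum $Y \subseteq \{f \geq u\}$, irreducible between two points of $\{f = u\}$, such that $\max_Y f > u'$ and $Y \cap \{f = u\}$ is disconnected.
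\end{lem}

\begin{proof}
The set $\{f \leq u'\}$ is a proper closed subset of $K$, so none of its components contains both $a$ and $b$.  By \ref{T cut}, it is the union of disjoint closed sets $H_1 \ni a$ and $H_2 \ni b$.  Let $F_i = H_i \cap \{f = u\}$.

Suppose that no component of $\{f \geq u\}$ meets both $F_1$ and $F_2$.  Then $\{f \geq u\}$ is the union of disjoint closed sets $G_1 \supseteq F_1$ and $G_2 \supseteq F_2$.  The two sets $(H_i \cap \{f \leq u\}) \cup G_i$ are closed, disjoint and non-empty, and they cover $K$, which is impossible.

So there is a continuum $Y \subseteq \{f \geq u\}$ irreducible between a point of $F_1$ and a point of $F_2$.  Since $Y$ is connected and meets both $H_1$ and $H_2$, it is not contained in $\{f \leq u'\}$.  The sets $F_1$ and $F_2$ disconnect $Y \cap \{f = u\}$.
\end{proof}

We also need a simultaneous traversal of two continua.  This is a form of the well-known mountain climbing lemma.

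\begin{lem}
\label{lem:traverse}
Let $A,B \subset \C$ be continua and let $F \colon \C \times \C \to \R$ be continuous.  Suppose there are $b_-,b_+ \in B$ such that $F(s,b_-) > 0 > F(s,b_+)$ for all $s \in A$.  Then there is a continuum $Z \subseteq A \times B$ on which $F = 0$ and whose projection to the first coordinate is all of $A$.
\end{lem}

\begin{proof}
For each $k$, choose a path $\gamma_k \colon [0,1] \to \C$ whose image is within Hausdorff distance $\frac{1}{k}$ of $A$, and a path $\gamma_k' \colon [0,1] \to \C$ from $b_-$ to $b_+$ in the $\frac{1}{k}$-neighborhood of $B$.  For large $k$, the function $F(\gamma_k(x),\gamma_k'(y))$ is positive on the bottom side of $[0,1]^2$ and negative on the top side.  By \ref{T disk}, its zero set contains a continuum which meets both vertical sides.  The image $Z_k$ of this continuum under $\gamma_k \times \gamma_k'$ projects onto $\gamma_k([0,1])$.  Let $Z$ be the limit of a subsequence of the $Z_k$.
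\end{proof}

\section{Viewpoints}
\label{sec:viewpoints}

Fix a continuum $X \subset \C$.  The short sides of our rectangles will be supplied by points near which $X$ has very short chords, in all directions nearly perpendicular to a given line of sight.

\begin{defn}
\label{defn:viewpoint}
Let $z \in \C$.  A point $t_0 \neq z$ is a \emph{viewpoint} for $z$ if there are a unit vector $e$ perpendicular to $z - t_0$ and a number $\alpha \in (0,\frac{\pi}{4})$ with the following property.  For every $\delta > 0$ there are a point $t \in X$ and a continuum $B \subseteq X \smallsetminus \{t\}$ such that:
\begin{enumerate}
\item $\{t\} \cup B \subset D(t_0,\delta)$; and
\item on $B$, the function $b \mapsto \Arg \frac{b-t}{e}$ has its values in $(-\frac{\pi}{2},\frac{\pi}{2})$, and takes a value less than $-\alpha$ and a value greater than $\alpha$.
\end{enumerate}
\end{defn}

\begin{defn}
\label{defn:crossed}
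A point $z \in \C$ is \emph{crossed} if there are $0 < r_1 < r_2$ and infinitely many pairwise disjoint subcontinua of $X$, each of which lies in the annulus $\{r_1 \leq |x-z| \leq r_2\}$ and meets both of its boundary circles.
\end{defn}

\begin{prop}
\label{prop:viewpoints}
Suppose $X$ is non-separating and has empty interior.  Then every crossed point $z$ has at least two viewpoints.
\end{prop}

\begin{proof}
Let $Z$ be the intersection of $X$ with an annulus as in Definition~\ref{defn:crossed}, and let $C_1,C_2,\ldots$ be pairwise disjoint subcontinua of $Z$ meeting both boundary circles.  We may assume that they converge to a continuum $L \subseteq Z$.

Since $\C \smallsetminus X$ is connected and dense, $Z$ does not separate $z$ from $\infty$.  By \ref{T log}, there is a continuous branch $w = \xi + i\theta$ of $\log(x-z)$ on $Z$.  It embeds $Z$ in the strip $S = \{\xi_1 \leq \re \leq \xi_2\}$, where $\xi_j = \log r_j$.  The continuum $w(C_n)$ separates the two ends of $S$ from each other, so it separates $w(C_{n+1})$ from at least one of them.  After reflecting the plane if necessary, there is an infinite set $N$ such that, for $n \in N$, $w(C_n)$ separates $w(C_{n+1})$ from the end $\im \to +\infty$.

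Choose $\Lambda > \max_Z \theta - \min_Z \theta$, and then $M > 0$ with $\Lambda/M < (\xi_2-\xi_1)/10$.  Let $\ell$ be one of the two numbers $(2\xi_1+\xi_2)/3$ and $(\xi_1+2\xi_2)/3$, and let $t_0$ be a point of $L$ at which
\[ \psi = \theta - M|\xi - \ell| \]
attains its maximum over $L$.  Since $L$ meets $\{\xi = \ell\}$, we have $|\xi(t_0) - \ell| < \Lambda/M$.  In particular the two choices of $\ell$ give different points $t_0$, so it is enough to show that $t_0$ is a viewpoint for $z$.

Consider the triangle
\[ \Gamma = \left\{ \mu + i\lambda : 0 \leq \lambda \leq \Lambda, \ |\mu| \leq \tfrac{\lambda}{2M} \right\} . \]
If $x \in L$ and $w(x) - w(t_0) = \mu + i\lambda \in \Gamma$, then $\psi(x) \geq \psi(t_0) + \lambda - M|\mu| \geq \psi(t_0) + \lambda/2$, so $\lambda = 0$.  Thus
\begin{equation}
\label{eq:exposed}
w(L) \cap (w(t_0) + \Gamma) = \{w(t_0)\} .
\end{equation}

Choose $t_n \in C_{n+1}$ with $t_n \to t_0$.  For large $n \in N$, the triangle $\Gamma_n = w(t_n) + \Gamma$ lies in $S$, and its horizontal side lies above $w(Z)$.  Therefore $w(C_n)$ separates the vertex $w(t_n)$ from the horizontal side in $\Gamma_n$.  By \ref{T disk}, there is a continuum $B_n \subseteq C_n$ such that $w(B_n)$ lies in $\Gamma_n$ and meets both slanted sides.  We have $t_n \notin B_n$, and \eqref{eq:exposed} implies that $B_n \to \{t_0\}$.  So, uniformly for $b \in B_n$,
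\[ \frac{b-t_n}{t_n-z} = \exp(w(b)-w(t_n)) - 1 = (w(b)-w(t_n))(1+o(1)) . \]
Let $e = i(t_0-z)/|t_0-z|$ and $\beta = \arctan \frac{1}{2M}$.  Then $\Arg \frac{b-t_n}{e}$ differs by $o(1)$ from $\Arg \frac{w(b)-w(t_n)}{i}$, whose range on $B_n$ is exactly $[-\beta,\beta]$.  Hence Definition~\ref{defn:viewpoint} is satisfied with $\alpha = \beta/2$, $t = t_n$ and $B = B_n$, for large $n \in N$.
\end{proof}

\section{Radial departures and rectangles}
\label{sec:rectangles}

The following Proposition is the geometric core of the paper.

\begin{prop}
\label{prop:rectangles}
Let $X \subset \C$ be a continuum and let $t_0$ be a viewpoint for $z$.  Then $z$ has an open neighborhood $W$ with the following property.  If a continuum $K \subseteq X \cap W$ is irreducible between $a_1$ and $a_2$, and $\langle K,a_1,a_2 \rangle$ is not a radial departure from $t_0$, then $X$ has thin rectangles.
\end{prop}

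\begin{proof}
Let $e$ and $\alpha$ be as in Definition~\ref{defn:viewpoint}.  After an isometry of the plane, we may assume that $t_0 = 0$, that $z$ is a positive real number, and that $e = i$.  Let $W$ be an open disk centered at $z$ such that
\[ \overline{W} \subset \left\{ s : \re s > \tfrac{z}{2}, \ |\Arg s| < \tfrac{\alpha}{2} \right\} . \]

Let $K,a_1,a_2$ be as in the statement.  Put $\sigma = 1$ if some point of $K$ has modulus greater than both $|a_1|$ and $|a_2|$.  Otherwise some point of $K$ has modulus less than both, and we put $\sigma = -1$.  For $|t| < \frac{z}{4}$, define
\[ \zeta_t(s) = \sigma \Log(s-t) \]
on the half-plane $H = \{\re s > \frac{z}{4}\}$.  Each $\zeta_t$ is an open embedding, and $\zeta_t \to \zeta_0$ uniformly on $H$ as $t \to 0$.

There are three steps.  First we find an arch in $K$, whose size in the coordinate $\zeta_t$ is controlled independently of $t$.  Next we displace it by chords of $X$ issuing from $t$.  Finally we show that the displaced copy meets the original.

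\medskip
\noindent \textbf{Step 1.}
Let $f = \re \zeta_0$ and $u = \max\{f(a_1),f(a_2)\}$, so that $u < \max_K f$.  Lemma~\ref{lem:arch}, with $u' = u$, gives a continuum $Y \subseteq K$ on which $f \geq u$, and whose intersection with the circular arc $J = \overline{W} \cap \{f = u\}$ is disconnected.  By \ref{T jan}, the complement of $Y \cup J$ has a bounded component $\Omega$, and $\Omega \subset \overline{W}$.  The bounded open set $\zeta_0(\Omega)$ has its boundary in $\{\re \geq u\}$, so it lies in $\{\re > u\}$.

Choose $c \in \C$ and $d > 0$ such that $\overline{D(c,3d)} \subset \zeta_0(\Omega)$.  Let
\[ P = \{\re \geq u+d\} \quad \textrm{and} \quad \Lambda = \diam \zeta_0(\overline{W}) + 2d . \]
Note that $D(c,2d) \subset P$.  Choose $\kappa_0 \in (0,d)$ so small that
\begin{equation}
\label{eq:kappa}
\frac{\kappa^2}{2d} < \frac{\arctan \kappa}{\Lambda} \quad \textrm{whenever } 0 < \kappa \leq \kappa_0 .
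\end{equation}
Now let $\delta > 0$ be any number small enough that $8\delta \leq \kappa_0 z$, and that for all $|t| < \delta$:
\begin{itemize}
\item $|\zeta_t - \zeta_0| < d$ on $H$; and
\item every point $p$ within $2\delta$ of $\overline{W}$ satisfies $p \in H$, $|p-t| > \frac{z}{4}$ and $|\Arg(p-t)| < \alpha$.
\end{itemize}
Take $t$ and $B$ as in Definition~\ref{defn:viewpoint} for this $\delta$.  We will find an inscribed rectangle with one side longer than $\frac{z}{4}$ and another shorter than $2\delta$, which suffices.

The boundary of $\zeta_t(\Omega)$ lies within $d$ of the boundary of $\zeta_0(\Omega)$, so it misses $D(c,2d)$.  As $\zeta_t(\Omega)$ meets $D(c,d)$, it follows that $D(c,2d) \subset \zeta_t(\Omega)$.  Moreover $\zeta_t(J) \cap P = \emptyset$.  Hence $\zeta_t(Y) \cap P$ misses $D(c,2d)$, and separates $c$ from $\infty$ in the closed topological disk $P \cup \{\infty\}$.  By \ref{T disk}, it contains a continuum $\Phi$ which also separates $c$ from $\infty$ there.  Let $G$ be the component of $P \smallsetminus \Phi$ containing $c$.  Then $G$ is bounded, $D(c,2d) \subset G$, and $\diam(\Phi \cup \{c\}) \leq \Lambda$.  Let $A = \zeta_t^{-1}(\Phi) \subseteq Y$.

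\medskip
\noindent \textbf{Step 2.}
For $s,b \in \C$, write
\[ v = b-t, \qquad s^* = s + \sigma v, \qquad p = \begin{cases} s & \textrm{if } \sigma = 1 \\ s^* & \textrm{if } \sigma = -1 , \end{cases} \]
so that $\{s,s^*\} = \{p,p+v\}$.  Define $F(s,b) = \langle p-t,v \rangle$.  For $(s,b) \in A \times B$ we have $0 < |v| < 2\delta$ and
\[ F(s,b) = -|p-t|\,|v| \sin\left( \Arg \tfrac{v}{i} - \Arg(p-t) \right) . \]
Choose $b_-,b_+ \in B$ for which $\Arg \frac{v}{i}$ is less than $-\alpha$ and greater than $\alpha$, respectively.  Then $F(s,b_-) > 0 > F(s,b_+)$ for all $s \in A$.  By Lemma~\ref{lem:traverse}, there is a continuum $Z \subseteq A \times B$ which projects onto $A$ and on which $F = 0$.

Let $(s,b) \in Z$.  Since $v$ is perpendicular to $p-t$, while $\im v > 0$ and $\re(p-t) > 0$, we have
\[ v = i\kappa(p-t), \quad \textrm{where } 0 < \kappa = \frac{|v|}{|p-t|} \leq \kappa_0 . \]
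Thus $p+v-t = (p-t)(1+i\kappa)$.  For either value of $\sigma$, this gives
\begin{equation}
\label{eq:shift}
\zeta_t(s^*) = \zeta_t(s) + \tfrac{1}{2}\log(1+\kappa^2) + i\arctan \kappa .
\end{equation}
The points $t$, $b = t+v$, $p+v$ and $p$ are the vertices of a rectangle with sides $|v| < 2\delta$ and $|p-t| > \frac{z}{4}$.  Three of them, namely $t$, $b$ and $s$, are in $X$, and the fourth is $s^*$.  It therefore remains to show that the continuum
\[ \Phi^* = \{\zeta_t(s^*) : (s,b) \in Z\} \]
meets $\Phi$.

\medskip
\noindent \textbf{Step 3.}
Suppose that $\Phi^* \cap \Phi = \emptyset$.  By \eqref{eq:shift}, $\Phi^* \subset P$, so $\Phi^*$ lies in a single component of $P \smallsetminus \Phi$.  Also, since $Z$ projects onto $A$, for every $q \in \Phi$ there is a point
\[ q^* = q + \tfrac{1}{2}\log(1+\kappa^2) + i\arctan \kappa \in \Phi^* \]
with $0 < \kappa \leq \kappa_0$.

First take $q \in \Phi$ with largest imaginary part.  Then the upward vertical ray from $q^*$ lies in $P \smallsetminus \Phi$.  Hence $q^* \notin G$, and so $\Phi^* \cap G = \emptyset$.

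Next, for $\lambda > 0$ consider the triangle
\[ T_\lambda = \left\{ c + \mu - i\nu : \mu \in \R, \ \nu \geq 0, \ \frac{|\mu|}{d} + \frac{\nu}{\lambda} \leq 1 \right\} \subset P . \]
It lies in $D(c,2d)$ when $\lambda < 2d$.  The downward vertical ray from $c$ meets $\Phi$, within distance $\Lambda$ of $c$.  So there is a least $\lambda$ for which $T_\lambda$ meets $\Phi$, and $\lambda \leq \Lambda$.  The interior of this $T_\lambda$ misses $\Phi$ and meets $D(c,2d)$, so it is contained in $G$.

Take $q = c + \mu - i\nu \in T_\lambda \cap \Phi$.  Since $|\mu| \leq d$ and $|q-c| \geq 2d$, we have $\nu > d$.  Write $q^* = c + \mu^* - i\nu^*$.  Then $\nu^* = \nu - \arctan \kappa > 0$, and by \eqref{eq:kappa},
\[ \frac{|\mu^*|}{d} + \frac{\nu^*}{\lambda} \leq 1 + \frac{\kappa^2}{2d} - \frac{\arctan \kappa}{\Lambda} < 1 . \]
Thus $q^*$ is in the interior of $T_\lambda$, and hence in $G$.  This contradicts $\Phi^* \cap G = \emptyset$.
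\end{proof}

\section{Small folds}
\label{sec:folds}

To apply Proposition~\ref{prop:rectangles}, we look for small irreducible continua whose ends are far closer together than their diameter.  The failure of local connectivity provides large continua of this kind, and tree-likeness allows us to cut them down to any size.

\begin{lem}
\label{lem:folds}
Let $X \subset \C$ be a tree-like continuum, let $x \in X$, and let $r > 0$.  Suppose $x_n \to x$, where the points $x_n$ lie in pairwise distinct components of $X \cap \overline{D(x,r)}$, and all belong to a subcontinuum $X'$ of $X$.  Then whenever $0 < 4\varepsilon < \eta < \frac{r}{2}$, there is a continuum $Y \subseteq X'$ which is irreducible between two points less than $\varepsilon$ apart, and satisfies
\[ \tfrac{\eta}{4} \leq \diam Y \leq 3\eta . \]
\end{lem}

\begin{proof}
Let $g$ be a continuous map from $X$ to a finite tree $T$ whose point preimages have diameter less than $\varepsilon$.  Subdivide $T$ so that $o = g(x)$ is a vertex, and so finely that the preimage of the closed star of each vertex has diameter less than $\varepsilon$.  Fix $n$ such that $g(x_n)$ and $g(x_{n+1})$ lie in the open star of $o$.  Let $K \subseteq X'$ be irreducible between $x_n$ and $x_{n+1}$.  Then $K \not\subseteq \overline{D(x,r)}$.

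For each edge $E$ of $T$ not containing $o$, let $q_E$ be its endpoint nearer to $o$.  Let $T_E$ be the subtree consisting of $E$ and all points beyond $E$ as seen from $o$, and let $K_E = K \cap g^{-1}(T_E)$.  Neither $x_n$ nor $x_{n+1}$ is in $K_E$.  The boundary of $K_E$ in $K$ lies in $g^{-1}(q_E)$.  As $K$ is connected, $K_E$ meets $g^{-1}(q_E)$ unless it is empty.

A point of $K$ outside $\overline{D(x,r)}$ belongs to some $K_E$ with $q_E$ adjacent to $o$, and for this edge $\diam K_E > r - \varepsilon > \eta$.  Among all edges with $\diam K_E \geq \eta$, choose $E$ with $T_E$ minimal.  Then $K_E$ is the union of $K \cap g^{-1}(E)$ and of the sets $K_{E'}$, where $E'$ runs over the edges immediately beyond $E$.  Each non-empty $K_{E'}$ has diameter less than $\eta$ and meets $g^{-1}(E)$.  Therefore $\diam K_E \leq 2\eta + \varepsilon \leq 3\eta$.

Let $Q = g^{-1}(q_E)$, and define $f \colon K \to \R$ by
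\[ f(y) = \begin{cases} \dist(y,Q) & \textrm{if } y \in K_E \\ -\dist(y,Q) & \textrm{if } y \notin K_E . \end{cases} \]
This function is continuous, with $\{f \geq 0\} = K_E$ and $\{f = 0\} = K \cap Q$.  Since $\diam K_E \geq \eta$ and $\diam Q < \varepsilon$, we have $\max f \geq (\eta-\varepsilon)/2 > \eta/4$.  Lemma~\ref{lem:arch}, with $u = 0$ and $u' = \eta/4$, gives a continuum $Y \subseteq K_E$ which is irreducible between two points of $Q$, and contains a point at distance more than $\eta/4$ from $Q$.  This $Y$ has the required properties.
\end{proof}

We can now answer Question~\ref{ques:reduced}.

\begin{thm}
\label{thm:thin}
Every non-separating continuum $X \subset \C$ which is not locally connected has thin rectangles.
\end{thm}

\begin{proof}
This is clear if $X$ has interior points.  So assume it has none, in which case $X$ is tree-like by \ref{T tree}.

Since $X$ is not locally connected, there are $x \in X$, $r > 0$ and points $x_n \to x$ of $X \cap \overline{D(x,r)}$, none of which is in the component of $x$ in that set.  Each component contains only finitely many $x_n$.  Passing to a subsequence, we may assume that the components $C_n \ni x_n$ are pairwise distinct, and that they converge to a continuum $L \ni x$.  By \ref{T cut}, each $C_n$ reaches the boundary of $D(x,r)$, so $L$ is non-degenerate.

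We first arrange to work only with crossed points.  If $|y-z|$ is not constant for $y \in L$, then by \ref{T cut} there is an annulus about $z$ such that, for all large $n$, some subcontinuum of $C_n$ lies in the annulus and meets both boundary circles.  So $z$ is crossed.  Two circles with different centers have at most two points in common.  Hence at most one point of the plane fails to be crossed, and it is not $x$.

If every point of $X$ is crossed, let $X' = X$.  Otherwise, let $z_0 \in X$ be the exceptional point and let $0 < \rho < |x-z_0|/2$.  For large $n$, the component of $X \smallsetminus D(z_0,\rho)$ containing $x_n$ has a subcontinuum which lies in $\{\rho \leq |y-z_0| \leq 2\rho\}$ and meets both boundary circles, again by \ref{T cut}.  Since $z_0$ is not crossed, there are only finitely many such components.  Let $X'$ be one which contains infinitely many $x_n$, and discard the other $x_n$.  In both cases $X'$ is a subcontinuum containing the points $x_n$, and every point of $X'$ is crossed.

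Choose $\eta_k \to 0$ with $0 < \eta_k < \frac{r}{2}$.  For each $k$, Lemma~\ref{lem:folds} provides continua $Y_{k,j} \subseteq X'$, irreducible between points $a_{k,j}$ and $b_{k,j}$, such that
\[ \tfrac{\eta_k}{4} \leq \diam Y_{k,j} \leq 3\eta_k \quad \textrm{and} \quad \lim_{j \to \infty} |a_{k,j} - b_{k,j}| = 0 . \]
We may assume that, as $j \to \infty$, the continua $Y_{k,j}$ converge to a non-degenerate continuum $Y_k$, and that $a_{k,j}$ and $b_{k,j}$ converge to one point $y_k \in Y_k$.  We may also assume that $Y_k \to \{z\}$ for some $z \in X'$.

By Proposition~\ref{prop:viewpoints}, $z$ has two different viewpoints $t_0$ and $t_1$.  Let $W_0$ and $W_1$ be the corresponding neighborhoods of $z$ from Proposition~\ref{prop:rectangles}, and fix $k$ with $Y_k \subset W_0 \cap W_1$.  The infinite set $Y_k$ cannot lie both on a circle about $t_0$ and on a circle about $t_1$.  So there are $m \in \{0,1\}$ and $y \in Y_k$ such that $|y-t_m| \neq |y_k-t_m|$.  For large $j$, it follows that $Y_{k,j} \subset W_m$, and that $\langle Y_{k,j},a_{k,j},b_{k,j} \rangle$ is not a radial departure from $t_m$.  By Proposition~\ref{prop:rectangles}, $X$ has thin rectangles.
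\end{proof}

\begin{thm}
\label{thm:main}
Every non-degenerate continuum in the plane which is not an arc or a simple triod contains the four vertices of a rectangle.  The arc and the simple triod each have a plane embedding with no inscribed rectangle.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:lc} if the continuum is locally connected, from Theorem~\ref{thm:separating} if it separates the plane, and from Theorem~\ref{thm:thin} in the remaining case.

For the second, it suffices to show that the triod $[-1,1] \cup [0,i]$ has no inscribed rectangle.  No three vertices of a rectangle are collinear, so an inscribed rectangle would have two vertices in $[-1,1]$ and two in $(0,i]$.  These pairs would span either two opposite sides or the two diagonals.  But the segments they span are neither parallel nor intersecting.
\end{proof}

\begin{cor}
\label{cor:pseudo-arc}
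Every non-degenerate plane continuum which is homogeneous or indecomposable has an inscribed rectangle.  Every copy of the pseudo-arc in the plane has thin rectangles.
\end{cor}

\begin{proof}
The arc and the simple triod are decomposable and not homogeneous, so Theorem~\ref{thm:main} gives the first statement.  The pseudo-arc is not locally connected, and being arc-like it does not separate the plane in any embedding, so Theorem~\ref{thm:thin} gives the second.
\end{proof}

The ingredients of the proof are easy to see in the following example.

\begin{example}
\label{ex:sin}
Let $X$ be the closure of $\{x + i\sin \frac{1}{x} : 0 < x \leq 1\}$, and let $z = i$.  Then $0$ is a viewpoint for $z$, with $e = 1$: take $t = \frac{1}{(n+1)\pi}$, and let $B$ be a short piece of the graph through $\frac{1}{n\pi}$.  A small arc passing over a crest of the graph near $z$, with its ends at equal height, is not a radial departure from $0$ once the crest is close enough to $z$.  The rectangles of Proposition~\ref{prop:rectangles} have two vertices on neighboring strands near $0$, and two on opposite sides of this crest.  By Theorem~\ref{thm:thin}, no other embedding of $X$ avoids thin rectangles, including those in which the ray spirals around the limit arc.
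\end{example}

Our method relies on one side of the rectangle being much shorter than the other, and it does not prescribe the aspect ratio.  In particular, it leaves the following open.

\begin{question}
\label{ques:square}
Does every indecomposable plane continuum with more than one point contain the four vertices of a square?  Does every copy of the pseudo-arc?
\end{question}

\end{document}
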